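\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \eps {\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Log-concave moment measures and the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klartag's bound $\Delta \psi \leq 2 R^2(K)$ for a convex
function $\psi$ whose moment measure is log-concave and supported on a convex body $K$.
The proof compares $\psi$ with its Gaussian averages, through one application of the
maximum principle. We also observe that the constant $2$ is asymptotically optimal.
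\end{abstract}

\tableofcontents

\section{Introduction}

This note is about the second derivatives of solutions to the toric K\"ahler-Einstein
equation and to its weighted version, the equation of {\it moment measures}.
These derivatives are of interest in high-dimensional convexity. The Hessian
of the solution yields a Stein kernel (Fathi \cite{F}), and it is the central object in
the proof of the sharp thin-shell inequality by Chen and Klartag \cite{ChK}, which
relies on Theorem \ref{thm} below for the boundedness of this Hessian.

\medskip Let $K \subset \RR^n$ be a bounded, open, convex set. Let $\mu$ be a probability
measure on $K$ with barycenter at the origin and with density $e^{-\rho}$. We assume
that $\mu$ is log-concave and regular, in the following sense:
\begin{equation}
\rho: K \to \RR \ \text{is convex and $C^\infty$-smooth, with bounded derivatives of every order } k \geq 0.
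\label{reg}
\end{equation}
One says that $\mu$ is the moment measure of a convex function $\psi: \RR^n \to \RR$
if $e^{-\psi(x)} dx$ is a probability measure whose image under $\nabla \psi$ is $\mu$.
By the work of Wang and Zhu \cite{WZ}, Donaldson \cite{D} and Berman and Berndtsson \cite{BB}
(see also Cordero-Erausquin and Klartag \cite{CK}), under (\ref{reg}) such a function
exists and is unique up to translation. It is $C^\infty$-smooth, its gradient takes values in $K$,
its Hessian is positive-definite, and it solves the transport equation
\begin{equation}
\log \det \nabla^2 \psi(x) = \rho(\nabla \psi(x)) - \psi(x) \qquad \qquad (x \in \RR^n).
\label{MA}
\end{equation}
This is the setting of \cite{K}, whose main result is the following:

\begin{theorem}[Klartag {\cite[Theorem 1.1]{K}}]
Let $\mu$, $K$ and $\psi$ be as above, and set $R(K) = \sup_{y \in K} |y|$. Then
$$ \Delta \psi(x) \leq 2 R^2(K) \qquad \qquad \text{for all } x \in \RR^n. $$
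\label{thm}
\end{theorem}

The argument in \cite{K} has four parts. A preliminary bound on $\nabla^2 \psi$ is obtained
when $K$ and $\rho$ are uniformly convex. The diffusion associated with the Riemannian
metric $\nabla^2 \psi$ is shown not to explode. A Bakry-\'Emery computation and It\^o
calculus then give the constant $2$. Finally, the uniform convexity is removed by a
continuity theorem for moment measures.

\medskip Our proof requires none of these steps, and it never differentiates
equation (\ref{MA}). Let $u(x,t)$ be the solution of the heat equation with initial value $\psi$.
Jensen's inequality shows that $u(\cdot,t)$ is a subsolution of (\ref{MA}) for each $t$.
Given $\tau > 0$, we examine the function
\begin{equation}
(2\tau - t) \left[ u(x,t) - \psi(y) \right] - \frac{|x-y|^2}{2}
\qquad \qquad (x,y \in \RR^n, \ 0 \leq t \leq \tau).
\label{aux}
\end{equation}
After a small perturbation, the maximum principle forces its maximum to occur at $t=0$,
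where (\ref{aux}) is at most $2 \tau^2 R^2(K)$ simply because $\psi$ is $R(K)$-Lipschitz.
The value at $x = y$ and $t = \tau$ then gives $u(x,\tau) - \psi(x) \leq 2 R^2(K) \tau$,
and the theorem follows as $\tau \to 0$. Apart from the setting recalled above,
the proof uses only calculus and the inequalities of Jensen and Fatou.

\medskip Several of the ingredients are borrowed. Comparing a solution of a Monge-Amp\`ere
equation with an average of its translates, by means of the concavity of $\log \det$, is the
method of Caffarelli's contraction theorem \cite{C}, and it gives the preliminary bound in \cite{K}.
De Philippis and Shenfeld \cite{DS} used spherical averages to bound the Laplacian of
a Brenier potential, and Bidoia \cite{B} combined such averages with the maximum principle.
These works assume a uniformly log-concave target, and a bound on the Laplacian
of the source potential, which in our case is the quantity to be estimated.
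Doubling the variables with a quadratic penalty is a standard device from the theory of
viscosity solutions, see Crandall, Ishii and Lions \cite{CIL}.
Our perturbation by a multiple of $\psi$ is the counterpart of the use of $\psi$ as a Lyapunov
function in \cite[Section 4]{K}, and the halving of the weight $2\tau - t$ corresponds to the
choice of time $\log 2$ in \cite[Section 5]{K}. What seems to be new is the comparison with
the Euclidean heat flow through the function (\ref{aux}).

\medskip The next proposition, which plays no role in the proof of Theorem \ref{thm},
shows that no universal constant smaller than $2$ is possible.

\begin{proposition}
If $\mu$ is the uniform probability measure on the Euclidean unit ball in $\RR^n$, then
$\sup \Delta \psi \geq 2 (\pi n)^{-2/n}$.
\label{prop_ball}
\end{proposition}

Theorem \ref{thm} is proven in Sections \ref{sec_heat} and \ref{sec_max}, and
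Proposition \ref{prop_ball} in Section \ref{sec_ball}. We abbreviate $R = R(K)$.
Inequalities between symmetric matrices are inequalities between quadratic forms.
The operators $\nabla$, $\nabla^2$ and $\Delta$ act on the space variables only.

\section{Gaussian averages are subsolutions}
\label{sec_heat}

In this section we describe the effect of the heat flow on equation (\ref{MA}).
Since $\nabla \psi$ takes values in $K$, the function $\psi$ is $R$-Lipschitz.
Let $Z$ be a standard Gaussian random vector in $\RR^n$, and put
$$ u(x,t) = \EE \, \psi \big( x + \sqrt{2t} \, Z \big) \qquad \qquad (x \in \RR^n, \ t \geq 0). $$
The function $u$ is continuous, with $u(\cdot,0) = \psi$. For $t > 0$ it is smooth and satisfies
$\partial_t u = \Delta u$. By the Lipschitz property of $\psi$,
\begin{equation}
u(x,t) - \psi(y) \leq R \big( |x-y| + \sqrt{2nt} \big) \qquad \qquad (x,y \in \RR^n, \ t \geq 0).
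\label{lip}
\end{equation}

\begin{lemma}
At every point $(x,t)$ with $t > 0$, the vector $\nabla u$ lies in $K$, the matrix $\nabla^2 u$
is positive-definite, and
$$ \log \det \nabla^2 u \geq \rho(\nabla u) - u. $$
\label{lem_sub}
\end{lemma}

\begin{proof}
Write $X = x + \sqrt{2t} \, Z$. As $\nabla \psi$ is bounded,
$\nabla u = \EE \, \nabla \psi(X)$, and this vector belongs to the convex set $K$.
The second differences of $\psi$ are non-negative, so by Fatou's lemma, for any $\theta \in \RR^n$,
$$ \nabla^2 u \, \theta \cdot \theta
= \lim_{h \to 0} \EE \, \frac{\psi(X + h \theta) + \psi(X - h \theta) - 2 \psi(X)}{h^2}
\geq \EE \, \nabla^2 \psi(X) \theta \cdot \theta. $$
Thus the positive-definite matrix $\nabla^2 \psi(X)$ is integrable, and
$\nabla^2 u \geq \EE \, \nabla^2 \psi(X) > 0$. On positive-definite matrices, $\log \det$ is increasing
and concave. From (\ref{MA}) and two applications of Jensen's inequality,
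$$ \log \det \nabla^2 u \geq \EE \log \det \nabla^2 \psi(X)
= \EE \, \rho(\nabla \psi(X)) - \EE \, \psi(X) \geq \rho(\nabla u) - u. $$
The expectations are finite because $\rho$ is bounded and $\psi$ is Lipschitz.
\end{proof}

\section{A maximum principle with doubled variables}
\label{sec_max}

We shall deduce Theorem \ref{thm} from its integrated form:

\begin{proposition}
For all $x \in \RR^n$ and $\tau > 0$,
$$ u(x,\tau) - \psi(x) \leq 2 R^2 \tau. $$
\label{prop_main}
\end{proposition}

The second-order condition at the maximum point will be used through the following
piece of linear algebra.

\begin{lemma}
Let $A$ and $B$ be symmetric, positive-definite $n \times n$ matrices such that
\begin{equation}
A \xi \cdot \xi - B \eta \cdot \eta \leq |\xi - \eta|^2 \qquad \qquad (\xi, \eta \in \RR^n).
\label{AB}
\end{equation}
Then $\Tr A \leq \log \det B - \log \det A$.
\label{lem_matrix}
\end{lemma}

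\begin{proof}
Take $\eta = (\Id + B)^{-1} \xi$, so that $\xi - \eta = B \eta$. Then (\ref{AB}) reads
$A \xi \cdot \xi \leq B \eta \cdot \xi$, that is, $A \leq B (\Id + B)^{-1}$.
We compare first the traces and then the determinants of these two matrices.
With $b_1, \ldots, b_n$ the eigenvalues of $B$,
\[ \Tr A \leq \sum_{i=1}^n \frac{b_i}{1 + b_i} \leq \sum_{i=1}^n \log (1 + b_i)
= \log \det (\Id + B) \leq \log \det B - \log \det A. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Let $L = \sup_K |\nabla \rho|$, which is a Lipschitz constant for $\rho$ on $K$.
Fix $\tau, \eps > 0$ and set $C = (n + LR + 1)/\tau$. For $x,y \in \RR^n$ and $0 \leq t \leq \tau$ define
$$ \Phi(x,y,t) = (2 \tau - t) \left[ u(x,t) - \psi(y) \right] - \frac{|x-y|^2}{2}
- \eps \left[ \psi(y) + C t \right]. $$
Since $\psi$ is Lipschitz and $e^{-\psi}$ is integrable, $\psi$ tends to $+\infty$ at infinity.
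Together with (\ref{lip}), this shows that $\Phi \to -\infty$ as $|x - y| + |y| \to \infty$,
uniformly in $t$. Hence $\Phi$ attains its maximum, say at $(x_0,y_0,t_0)$.

\medskip We claim that $t_0 = 0$. Suppose that $t_0 > 0$, and denote $s = 2 \tau - t_0 \geq \tau$.
In the next three displays, $u$ and its derivatives are evaluated at $(x_0,t_0)$, while $\psi$ and its
derivatives are evaluated at $y_0$. At the maximum point $\partial_t \Phi \geq 0$. By the heat
equation, this means that
\begin{equation}
s \Delta u \geq u - \psi + \eps C.
\label{time}
\end{equation}
The gradients of $\Phi$ in $x$ and in $y$ vanish, so $s \nabla u = x_0 - y_0 = (s + \eps) \nabla \psi$.
Therefore
\begin{equation}
|\nabla u - \nabla \psi| = \frac{\eps}{s} |\nabla \psi| \leq \frac{\eps R}{\tau}.
\label{grad}
\end{equation}
The Hessian of $\Phi$ in $(x,y)$ is negative semi-definite, which is exactly condition (\ref{AB}) for
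$A = s \nabla^2 u$ and $B = (s + \eps) \nabla^2 \psi$. We apply Lemma \ref{lem_matrix},
then (\ref{MA}) and Lemma \ref{lem_sub}, and then (\ref{grad}):
\begin{align*}
s \Delta u & \leq n \log \left( 1 + \frac{\eps}{s} \right) + \log \det \nabla^2 \psi - \log \det \nabla^2 u \\
& \leq \frac{\eps n}{\tau} + \rho(\nabla \psi) - \rho(\nabla u) + u - \psi \\
& \leq \frac{\eps (n + L R)}{\tau} + u - \psi.
\end{align*}
By the choice of $C$, this contradicts (\ref{time}). The claim is proven.

\medskip Consequently, with $r = |x_0 - y_0|$, for any $x \in \RR^n$ we have
$$ \Phi(x,x,\tau) \leq \Phi(x_0,y_0,0) \leq 2 \tau R r - \frac{r^2}{2} - \eps \min \psi
\leq 2 \tau^2 R^2 - \eps \min \psi. $$
The left-hand side equals $\tau [u(x,\tau) - \psi(x)] - \eps [\psi(x) + C \tau]$.
It remains to let $\eps \to 0$ and to divide by $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $x \in \RR^n$. Since $\EE Z = 0$, Proposition \ref{prop_main} with $\tau = h^2/2$ states that
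$$ \EE \, \frac{\psi(x + h Z) - \psi(x) - h \nabla \psi(x) \cdot Z}{h^2/2} \leq 2 R^2
\qquad \qquad (h > 0). $$
The integrand is non-negative by convexity, and it tends to $\nabla^2 \psi(x) Z \cdot Z$ as $h \to 0$.
By Fatou's lemma, $\Delta \psi(x) = \EE \, \nabla^2 \psi(x) Z \cdot Z \leq 2 R^2$.
\end{proof}

\begin{remark}
The argument uses less regularity than (\ref{reg}) provides. It applies whenever $\rho$ is
convex and Lipschitz on $K$, and $\psi$ is a convex $C^2$ solution of (\ref{MA}) with
$\nabla \psi(\RR^n) \subseteq K$ and $\int e^{-\psi} < \infty$.
\end{remark}

\section{The example of the Euclidean ball}
\label{sec_ball}

In this section $K$ is the open unit ball, $\kappa$ is its volume, and $\rho \equiv \log \kappa$.

\begin{proof}[Proof of Proposition \ref{prop_ball}]
Translate $\psi$ so that its unique minimum is at the origin. For an orthogonal map $U$, the function
$\psi \circ U$ has the same moment measure and the same minimum point as $\psi$. By uniqueness
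$\psi \circ U = \psi$, and hence $\psi(x) = g(|x|)$ for an increasing function $g$.
The injective map $\nabla \psi$ takes the centered ball of radius $r$ onto the centered ball
of radius $g'(r)$, and it transports $e^{-\psi(x)} dx$ to $\mu$. Thus
$$ g'(r)^n = \int_{\{ |x| < r \}} e^{-\psi} \geq \kappa r^n e^{-g(r)} \qquad \qquad (r > 0). $$
In terms of $F = (e^g / \kappa)^{1/n}$, this inequality says that $F'(r) \geq r/n$.
Denote $D = \Delta \psi(0)$. Then $\nabla^2 \psi(0) = (D/n) \Id$, and (\ref{MA}) gives $F(0) = n/D$.
It follows that
$$ F(r) \geq \frac{n}{D} + \frac{r^2}{2n} = \frac{n}{D} (1 + v^2)
\qquad \text{where} \quad r = n v \sqrt{2/D}. $$
We integrate in polar coordinates, and use $v/(1 + v^2) \leq 1/2$:
$$ 1 = \int_{\RR^n} e^{-\psi} = n \int_0^\infty \frac{r^{n-1}}{F(r)^n} \, dr
\leq n (2D)^{n/2} \int_0^\infty \frac{v^{n-1}}{(1 + v^2)^n} \, dv
\leq \pi n \left( \frac{D}{2} \right)^{n/2}. $$
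Therefore $D \geq 2 (\pi n)^{-2/n}$.
\end{proof}

\end{document}
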